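\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\I}{\mathcal{I}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\ca}{\mathsf{a}}
\newcommand{\cb}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\Ask}{\mathsf{Ask}}
\newcommand{\Ans}{\mathsf{Ans}}
\newcommand{\Safe}{\mathsf{Safe}}
\newcommand{\conf}{\mathit{conf}}
\newcommand{\clk}{\mathit{clock}}
\newcommand{\flt}{\mathit{fault}}
\newcommand{\adr}{\mathit{adr}}
\newcommand{\tb}{\mathit{tab}}
\newcommand{\tile}{\mathit{tile}}
\newcommand{\tk}{\mathit{tick}}
\newcommand{\sw}{\mathit{switch}}
\newcommand{\dn}{\mathit{down}}
\newcommand{\upp}{\mathit{up}}
\newcommand{\lp}{\mathit{loop}}

\begin{document}

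\title{Synthesis from Separated LTL Specifications:\\ A Complexity Trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Synthesis from Separated LTL Specifications}
\institute{}
\maketitle

\begin{abstract}
An LTL specification is \emph{separated} if it is a Boolean combination of formulas over the inputs alone and formulas over the outputs alone. Amram et al.\ showed that separation speeds up GR($k$) synthesis and left its effect on general LTL open. We determine the complexity of realizability for every fixed Boolean combination. Unless the combination is constant, the problem is PSPACE-complete, EXPSPACE-complete or 2EXPTIME-complete, and a simple parameter of the truth table tells which. For a conjunction of $k$ assume-guarantee pairs, the three cases are $k=1$, $k=2$ and $k\geq3$. The same classification holds if the system may delay its outputs, a setting in which general LTL is 3EXPTIME-complete. We also prove that realizability is in PSPACE for every Boolean combination once either side of the specification is fixed. It follows that deciding whether an LTL formula has an equivalent deterministic B\"uchi automaton, or an equivalent alternation-free $\mu$-calculus formula, is PSPACE-complete. This closes a gap between PSPACE and EXPSPACE left by Kupferman and Vardi.
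\end{abstract}

\sloppy

\section{Introduction}\label{sec:intro}

An adapter observes the behavior of one system, the \emph{Target}, and drives a second system, the \emph{Adaptee}, so that the two behaviors are suitably related. Amram, Bansal, Fried, Tabajara, Vardi and Weiss~\cite{ABFTVW21} cast the construction of adapters as reactive synthesis. The resulting games are \emph{separated}: neither player restricts the moves of the other, and the winning condition compares properties of the input sequence with properties of the output sequence. For GR($k$) conditions, they showed that separation yields a much faster algorithm. They proposed to study separation for general LTL, and to explore its relation to asynchrony.

We study the realizability of specifications of the form
\[
\varphi=B(\alpha_1,\dots,\alpha_k;\ \beta_1,\dots,\beta_m),
\]
where the $\alpha_i$ are arbitrary LTL formulas over the inputs, the $\beta_j$ are arbitrary LTL formulas over the outputs, and $B$ is a Boolean function that we call the \emph{skeleton}. We consider the usual synchronous game, and also the game \emph{with delay}, in which the system may wait any finite time before each output. For unrestricted LTL, these problems are complete for 2EXPTIME~\cite{PR89,Ros92} and 3EXPTIME~\cite{KZ16}, respectively. The standard hardness proofs let one player point at a position in the word of the other. A separated formula cannot relate positions of the two words, so one may hope for better algorithms.

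Our first result says exactly when this hope is justified. Fixing the truth values of the $\alpha_i$ turns $B$ into a requirement on the $\beta_j$. The \emph{degree} of $B$ is the largest number of such requirements that are incomparable, under implication, with a single one. For every non-constant skeleton, with or without delay, the degree determines the complexity of realizability (Theorem~\ref{thm:main}):
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Degree & Example & Complexity\\
\hline\hline
$0$ & $\alpha\to\beta$ & PSPACE-complete\\
\hline
$1$ & \ $\alpha\leftrightarrow\beta$, \quad $(\alpha_1\to\beta_1)\wedge(\alpha_2\to\beta_2)$\ \ & \ EXPSPACE-complete\ \ \\
\hline
$\geq2$ & $\bigwedge_{l=1}^3(\alpha_l\to\beta_l)$ & 2EXPTIME-complete\\
\hline
\end{tabular}
\end{center}
The upper bounds hold over separated game structures, while the lower bounds need no game structure. In particular, Wadge reducibility between LTL formulas is EXPSPACE-complete.

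Our second result shows that hardness beyond PSPACE requires both sides to vary. For a fixed Adaptee with fixed guarantees, realizability is in PSPACE, whatever the skeleton and however complex the formulas about the Target (Theorem~\ref{thm:fixed}). The same holds with the roles exchanged. The algorithm never determinizes the varying side.

This result has a consequence outside synthesis. Kupferman and Vardi~\cite{KV05} proved that an LTL formula is expressible in the alternation-free $\mu$-calculus iff it has an equivalent deterministic B\"uchi automaton. They showed that deciding this is PSPACE-hard and in EXPSPACE, and recent work still reports these bounds~\cite{BDMMP26}. The question is whether $\alpha\leftrightarrow\G\F\,o$ is realizable, and here the output side is fixed. Hence the problem is PSPACE-complete. Membership in every fixed level of the parity and Wagner hierarchies is in PSPACE as well (Corollary~\ref{cor:dbw}).

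After the preliminaries in Section~\ref{sec:prelim}, Section~\ref{sec:games} defines separated LTL games and Section~\ref{sec:adapters} connects them to adapters. Section~\ref{sec:overview} explains our approach and proves the structural property behind the EXPSPACE bound. The algorithms are in Section~\ref{sec:algorithms}, and the lower bounds and the classification are in Section~\ref{sec:lower}. Sections~\ref{sec:related} and~\ref{sec:conclusion} discuss earlier work and remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsubsection{LTL and Automata.}
We use LTL with the operators $\X$, $\U$, $\F$ and $\G$, and write $|\psi|$ for the length of a formula $\psi$. Satisfiability and validity are PSPACE-complete~\cite{SC85}. Every $\psi$ has an equivalent nondeterministic B\"uchi automaton (NBA) whose states are strings of length $O(|\psi|)$, and whose initial states, accepting states and transitions are recognizable in polynomial time~\cite{VW94}. Determinization gives a deterministic parity automaton (DPA) with $2^{2^{O(|\psi|)}}$ states and $2^{O(|\psi|)}$ priorities, which can be generated in space $2^{O(|\psi|)}$~\cite{Pit07}. Acceptance by a DPA depends on the largest priority seen infinitely often.

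\subsubsection{Realizability.}
Let $\I$ and $\O$ be disjoint sets of Boolean variables. In each round the \emph{environment} picks a letter of $2^\I$, and then the \emph{system} picks a letter of $2^\O$. A formula is \emph{realizable} if the system can ensure that the resulting pair of words satisfies it. This is decidable in 2EXPTIME~\cite{PR89}. In the game \emph{with delay}, the system may pass instead of picking a letter, but loses if it picks only finitely many letters. Passes do not appear in its word. In every game with an $\omega$-regular winning condition, one of the players has a finite-state winning strategy~\cite{BL69}.

\subsubsection{Arenas.}
An \emph{arena} is a finite directed graph with a root from which all vertices are reachable. A \emph{cycle} is the vertex set of a closed walk of positive length. A \emph{component} is a maximal cycle, that is, a strongly connected component (SCC) that contains an edge.

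In a game on a pair of arenas $(U,V)$, the environment moves a token in $U$ and the system moves a token in $V$. Unless stated otherwise, the tokens start at the roots and the environment moves first. The players alternate, and a player who cannot move loses. The winner of an infinite play always depends only on the two cycles formed by the vertices visited infinitely often.

\section{Separated LTL Games}\label{sec:games}

\begin{definition}
A \emph{skeleton} is a function $B:\{0,1\}^k\times\{0,1\}^m\to\{0,1\}$ with $k,m\geq1$. A \emph{$B$-specification} is a formula $B(\alpha_1,\dots,\alpha_k;\beta_1,\dots,\beta_m)$ in which each $\alpha_i$ is an LTL formula over $\I$ and each $\beta_j$ is an LTL formula over $\O$.
\end{definition}

Each skeleton defines its own decision problem, whose instances consist of $\I$, $\O$ and the formulas. The \emph{color} of an input word is the vector $c\in\{0,1\}^k$ of truth values of the $\alpha_i$. The color $d\in\{0,1\}^m$ of an output word is defined likewise. The system wins a play iff $B(c,d)=1$.

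\begin{definition}
The \emph{rows} of $B$ are the sets $B_c=\{d\mid B(c,d)=1\}$, where equal sets count as one row. The \emph{degree} of $B$ is the maximum, over all rows, of the number of rows incomparable with it under inclusion.
\end{definition}

\section{From Adapters to Separated LTL}\label{sec:adapters}

Amram et al.\ translate the Target and the Adaptee into a \emph{separated game structure}. It consists of satisfiable initial conditions $\theta_\I$ over $\I$ and $\theta_\O$ over $\O$, and deadlock-free transition conditions $\rho_\I$ over $\I\cup\I'$ and $\rho_\O$ over $\O\cup\O'$. All four are Boolean formulas, and primed variables refer to the next letter. Each player must obey its own conditions. An adapter is then obtained from a winning strategy of the system.

The next lemma lets us prove our upper bounds only for synchronous games without a game structure.

\begin{lemma}\label{lem:normal}
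For every skeleton $B$ there is a skeleton $B'$ of the same degree such that realizability of $B$-specifications over separated game structures, with or without delay, reduces in polynomial time to plain realizability of $B'$-specifications. The reduction transforms the input side and the output side independently.
\end{lemma}

\begin{proof}
Let $\alpha_0=\theta_\I\wedge\G\rho_\I$ and $\beta_0=\theta_\O\wedge\G\rho_\O$, reading $v'$ as $\X v$. Replace $\varphi$ by $\alpha_0\to(\beta_0\wedge\varphi)$. A winning strategy over the structure wins the new game. Conversely, a winning strategy for the new game never answers a legal input prefix illegally, because that prefix has a legal infinite extension. The new rows are a copy of the old ones together with a greatest row, so the degree is unchanged.

To remove delay, add an output variable $g$, where $\neg g$ means a pass. Define $\beta^g$ by leaving atoms and Boolean connectives alone and setting
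\[
(\X\beta)^g=\X(\neg g\U(g\wedge\beta^g)),\qquad
(\beta\U\gamma)^g=(g\to\beta^g)\U(g\wedge\gamma^g).
\]
If $g$ holds infinitely often, then $\neg g\U(g\wedge\beta^g)$ says that the subsequence of $g$-positions satisfies $\beta$. Replace each output formula in this way, and conjoin $\G\F g$ to the specification. For the game without delay, just conjoin the output formula $\mathit{true}$. Each row $R$ becomes $R\times\{1\}$, which again preserves the degree.\qed
\end{proof}

\subsubsection{Preserving a Level of Service.}
Suppose that $\alpha_l$ and $\beta_l$ state the same requirement, such as $\G(\mathit{request}_l\to\F\,\mathit{grant}_l)$, about the Target and the Adaptee. We may ask that the Adaptee meet at least as many requirements as the Target. The rows form a chain, so the degree is $0$ for every $k$.

\subsubsection{Preserving Individual Properties.}
We may instead ask for $\bigwedge_{l=1}^k(\alpha_l\to\beta_l)$, the skeleton of Separated GR($k$). Its rows are ordered like the subsets of a $k$-element set. The degree is $0$ for $k=1$, is $1$ for $k=2$, and is at least $2$ for $k\geq3$.

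\subsubsection{Mirroring a Property.}
The skeleton $\alpha\leftrightarrow\beta$ has degree $1$. With delay, its game is the Wadge game~\cite{Wad83}. The system wins iff the language of $\alpha$ is \emph{Wadge reducible} to that of $\beta$, that is, is its preimage under a continuous map.

\section{Overview for Solving Separated LTL Games}\label{sec:overview}

\subsection{Algorithm Overview and Intuition}

In degree $0$, the environment has a best achievable color and no reason to react to the system. A few satisfiability tests decide the game.

In degree $1$, the players must react to each other, but the colors are almost linearly ordered. They form a \emph{ladder} with at most two colors on each rung. We show that this property passes from colors to components, and from components to whole arenas. Each side then has a \emph{signature}, computed without looking at the other side, and the game is decided by comparing the two signatures. The arenas have doubly exponential size, but a signature takes only exponentially many rounds of reachability tests. This gives EXPSPACE.

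When one side is fixed, we do not build an arena for the other side. Once the fixed player is inside a component, its opponent can afford to write a long prepared word before looking again. This is the phenomenon that Amram et al.\ call the delay property. We show that a constant number of words suffices, and that a constant number of NBA states certifies their correctness. This gives PSPACE.

\subsection{The Ladder Property}\label{sec:ladder}

A \emph{label} is a pair $(h,s)$ of a \emph{height} $h$, taken from a linear order, and a \emph{sign} $s\in\{0,1\}$. We write $(h,s)\preceq(h',s')$ if $h<h'$ or $(h,s)=(h',s')$.

\begin{lemma}\label{lem:ladder}
If $B$ has degree at most $1$, then the input and output colors have labels $\lambda$ such that $B(c,d)=1$ iff $\lambda(c)\preceq\lambda(d)$.
\end{lemma}

\begin{proof}
Order the rows by reverse inclusion. They split into \emph{blocks}: incomparable pairs, and single rows comparable with all others. A row outside a pair is comparable with both members and cannot lie between them, so it is above both or below both. Hence the blocks form a chain $L_1<\dots<L_q$. Give the rows in $L_j$ height $2j$ and distinct signs, and let $\lambda(c)$ be the label of $B_c$.

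The rows that contain a given $d$ form a downward closed set. If this set is $L_1\cup\dots\cup L_j$ for some $j\geq0$, let $\lambda(d)=(2j+1,0)$. Otherwise it is such a union together with one row of a pair $L_{j+1}$, and we let $\lambda(d)$ be the label of that row.\qed
\end{proof}

A \emph{grading} of a game on $(U,V)$ labels the components of both arenas, with heights in $\{1,\dots,r\}$, subject to the following condition. When the tokens are confined to components $K$ of $U$ and $K'$ of $V$, the system wins if $\lambda(K)\preceq\lambda(K')$ and the environment wins otherwise, wherever the tokens start and whoever moves first.

A \emph{$g$-chain} is a sequence of components of height $g$ with alternating signs, each reachable from the previous one. Its sign is that of its first component. We prune $U$ in stages, following the idea of Wagner's derivative~\cite{Wag79}. Let $U_r=U$, and do the following for $g=r,\dots,1$:
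\begin{itemize}
\item Let $n_g$ be the largest number of components in a $g$-chain of $U_g$.
\item If $n_g=0$, let $U_{g-1}=U_g$. Otherwise let $U_{g-1}$ be induced by the vertices that reach, in $U_g$, $g$-chains of length $n_g$ of \emph{both} signs.
\end{itemize}
The graph $U_{g-1}$ is closed under predecessors. So it is empty or an arena with the same root, and it contains each component entirely or not at all. It has no component of height $g$, since such a component would extend a longest chain of the opposite sign. Thus $U_0$ is acyclic. Let $n_0$ be the number of vertices on a longest path of $U_0$.

If $U_0$ is nonempty, let $s=0$. Otherwise take the $g$ for which $U_g$ is nonempty and $U_{g-1}$ is empty. All longest $g$-chains of $U_g$ have the same sign, and we let $s$ be that sign. The \emph{signature} of $U$ is the label
\[
\sig(U)=((n_r,\dots,n_0),s),
\]
where heights are ordered lexicographically. The height of a nonempty arena is never the zero vector.

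\begin{theorem}[Ladder Property]\label{thm:ladder}
The system wins a graded game on $(U,V)$ if $\sig(U)\preceq\sig(V)$, and the environment wins it otherwise.
\end{theorem}

\begin{proof}
We use induction on $r$. If $r=0$, both arenas are acyclic. The environment moves first, so the system wins iff $n_0(U)\leq n_0(V)$, as required.

Let $r\geq1$. We first prove two facts, which hold for $n\geq1$ at any position and with either player to move.
\begin{enumerate}
\item[(a)] The system wins if it can reach an $r$-chain of length $n$ and sign $s$, and the environment can reach none of length $n$ and sign $1-s$.
\item[(b)] The environment wins if it can reach an $r$-chain of length $n$ and sign $s$, and the system can reach none of length $n$ and sign $s$.
\end{enumerate}
Let $K_1,\dots,K_n$ be the chain. Its owner walks to $K_1$, and behaves as follows once in $K_i$. While the opponent is in no component, it stays in $K_i$. While the opponent stays in a component that loses against $K_i$, it follows a winning strategy for that pair of components. If the opponent is in a component that wins against $K_i$, it walks to $K_{i+1}$.

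A component that wins against $K_i$ has height $r$. Its sign is opposite to that of $K_i$ in (a), and equal to it in (b). If the opponent met such a component for every $i=1,\dots,n$, it would have traversed the excluded chain. So the owner never gets stuck and remains in some $K_i$ forever. The opponent gets stuck or settles in a component that loses against $K_i$. This proves (a) and (b).

If $n_r(U)\neq n_r(V)$, the player with the longer chain wins, as required. If both numbers are $0$, the induction hypothesis applies. So let both equal $n\geq1$, and let $S_U$ and $S_V$ be the sets of signs of $r$-chains of length $n$ in $U$ and $V$.

If $S_U=\{s\}$ and $S_V=\{s'\}$, the signatures are $((n,0,\dots,0),s)$ and $((n,0,\dots,0),s')$. By (a) and (b), the system wins if $s=s'$ and the environment wins otherwise. If exactly one of the two sets has both signs, its owner wins by (a) or (b). Its signature is also the higher one, because only its pruned arena is nonempty.

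Finally, suppose both sets have both signs. The first player to leave its pruned arena, $U_{r-1}$ or $V_{r-1}$, lacks a sign while its opponent has both, and so loses by (a) or (b). Hence the winner of the game on $(U_{r-1},V_{r-1})$ wins the game on $(U,V)$. The pruned game is graded with heights below $r$, and its signatures are obtained by dropping the common first entry $n$. The induction hypothesis concludes the proof.\qed
\end{proof}

\section{Algorithms for Solving Separated LTL Games}\label{sec:algorithms}

\subsection{Realizability for Degree at Most One}\label{sec:low}

Fix a skeleton $B$, and let $\varphi$ be a $B$-specification. Let $U$ be the reachable transition graph of the product of DPAs for the $\alpha_i$, and let $V$ be that for the $\beta_j$. Each vertex carries a vector of priorities from $\{1,\dots,p\}$, where $p=2^{O(|\varphi|)}$. For a cycle $Z$, let $\pi(Z)$ be the coordinatewise maximum of its vectors. This determines the color $\col(Z)$ of every word whose run visits exactly $Z$ infinitely often. Thus $\varphi$ is realizable iff the system wins on $(U,V)$, where a pair of cycles $(Z,Z')$ is winning iff $B(\col(Z),\col(Z'))=1$.

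Call a cycle $Z$ \emph{canonical} if it is a component of the subgraph induced by the vertices whose vector is at most $\pi(Z)$. Components are canonical. If $Z_1\subsetneq Z$ are both canonical, then $\pi(Z_1)\leq\pi(Z)$ and $\pi(Z_1)\neq\pi(Z)$. So a strictly decreasing sequence of canonical cycles has length at most $D=(k+m)p$.

For a canonical $Z$, let $P(Z)$ be the arena with root $Z$ whose vertices are the canonical cycles inside $Z$, with an edge from $Z_1$ to $Z_2$ whenever $Z_2\subseteq Z_1$. Every vertex has a self-loop, and every infinite path is eventually constant. A play on $(P(Z),P(Z'))$ is decided by applying $B$ to the colors of the two final cycles. The next lemma adapts the recursion of McNaughton and Zielonka~\cite{McN93,Zie98}.

\begin{lemma}\label{lem:cycles}
Let $Z$ and $Z'$ be canonical cycles of $U$ and $V$. One player wins both the game on $(P(Z),P(Z'))$ and the game confined to $(Z,Z')$. This holds whoever moves first and, in the second game, wherever the tokens start.
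\end{lemma}

\begin{proof}
We use induction on $|Z|+|Z'|$. The statement is symmetric in the players, so assume $B(\col(Z),\col(Z'))=1$.

Suppose that the environment is the winner for $(Z_1,Z')$, for some canonical $Z_1\subsetneq Z$. In the first game it plays as if it had started at $Z_1$, since every successor of $Z_1$ is a successor of $Z$. In the second game it walks into $Z_1$ and uses its strategy there. It wins both games.

Otherwise the system is the winner for all such pairs $(Z_1,Z')$. It wins the first game by staying at $Z'$ until the environment leaves $Z$, and then using the induction hypothesis. In the second game it runs through $i=1,\dots,k$ cyclically. For each $i$, it first visits all of $Z'$. It then waits until the environment visits a vertex whose $i$th priority is $\pi(Z)_i$. Deleting these vertices from $Z$ leaves a graph whose components are canonical cycles $Z_1\subsetneq Z$. While it waits and the environment stays in such a $Z_1$, the system follows its strategy for $(Z_1,Z')$.

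If some wait lasts forever, the environment settles in one $Z_1$ and loses. If every wait ends, the maximal priorities seen infinitely often are $\pi(Z)$ and $\pi(Z')$, and the system wins by assumption.\qed
\end{proof}

\begin{theorem}\label{thm:upper}
Realizability of $B$-specifications is in PSPACE if $B$ has degree $0$, and in EXPSPACE if $B$ has degree $1$.
\end{theorem}

\begin{proof}
In degree $0$, use satisfiability tests to find the colors that some word has. Among these input colors, take $c$ with the smallest row. If some output word has its color in $B_c$, the system wins by writing that word. Otherwise the environment wins by writing a word of color $c$.

In degree $1$, Lemma~\ref{lem:ladder} labels the colors with heights in $\{1,\dots,r\}$ for a constant $r$. Let $K$ and $K'$ be components of $U$ and $V$. The components of $P(K)$ and $P(K')$ are single vertices, so the labels of their colors grade the game on $(P(K),P(K'))$. By Theorem~\ref{thm:ladder} and Lemma~\ref{lem:cycles}, the map $K\mapsto\sig(P(K))$ is therefore a grading of the game on $(U,V)$. Its heights are vectors $(n_r,\dots,n_1,0)$ with entries at most $D$. We number them in order from $1$ to $H=(D+1)^r=2^{O(|\varphi|)}$. By Theorem~\ref{thm:ladder} again, $\varphi$ is realizable iff $\sig(U)\preceq\sig(V)$ for this grading.

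It remains to bound the space. A canonical cycle is named by its first vertex and its vector $\pi$. So all the labeled arenas involved have size at most $N=2^{2^{O(|\varphi|)}}$. Whether a vertex reaches a $g$-chain of given length and sign is decided in nondeterministic space $O(\log N)$, by guessing a path and counting sign changes. By Savitch's theorem, one pruning stage is a transformation computable in space $O(\log^2N)$. The same holds for constructing the arenas $P(K)$ and for computing $n_0$.

The algorithm generates $U$ and $V$ and applies $O(r+H)$ such transformations in sequence. It stores no intermediate arena, and instead recomputes each bit when it is needed. The total space is $2^{O(|\varphi|)}+O((r+H)\log^2N)=2^{O(|\varphi|)}$.\qed
\end{proof}

\subsection{Realizability and Synthesis with One Fixed Side}\label{sec:fixed}

We now allow any skeleton, and consider the following game. \emph{Pathfinder} moves in a fixed arena $V$ without dead ends, whose root has no incoming edge and whose cycles $Z$ have colors $\col(Z)$. \emph{Writer} answers each move with a letter. We are given an NBA with state set $Q$ and a set $Q_\gamma$ of initial states for each color $\gamma$. Writer wins if its word is accepted from $Q_{\col(Z)}$, where $Z$ is the set of vertices that Pathfinder visits infinitely often. We write $q\xrightarrow{w}q'$ if the NBA has a path from $q$ to $q'$ on the word $w$.

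\paragraph{Constructing a tree.}
The nodes of the tree $T$ are the sequences
\[
t=(K_0,\dots,K_j,Z_1,\dots,Z_i)\qquad(i,j\geq0),
\]
ordered by prefix. Here $K_0,\dots,K_j$ are distinct SCCs of $V$, possibly without edges. The SCC $K_0$ is the root, and an edge leads from each SCC in the list to the next. The sets $Z_1,\dots,Z_i$ are cycles with $K_j\supsetneq Z_1\supsetneq\dots\supsetneq Z_i$. Let $Z_t$ be the last set of $t$. Call $t$ \emph{looping} if $Z_t$ is a cycle, and \emph{inner} if $i\geq1$. An inner node and its parent are both looping, and the root is not.

We give $T$ three kinds of arcs. Each node $t$ other than the root has an arc $\dn_t$ from its parent. Each inner node has an arc $\upp_t$ to its parent. Each looping node has a self-loop $\lp_t$. Let $T_s$ consist of $s$ and the descendants reached from $s$ by entering only inner nodes. A closed walk at $s$ within the subtree of $s$ stays in $T_s$.

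\paragraph{Certificates.}
A \emph{certificate} has a nonempty word $w(e)$ for each arc $e$. It also has a state $q^t_{s,s'}\in Q$ for each looping node $t$, each ancestor $s$ of $t$ (including $t$), and each $s'\in T_s$. For every looping $t$ we require the following.
\begin{description}
\item[(C1)] If $s$ is the root, then $q^t_{s,s}\in Q_{\col(Z_t)}$.
\item[(C2)] If $s$ is an ancestor of $t$ with parent $p$, then $q^t_{p,p}\xrightarrow{w(\dn_s)}q^t_{s,s}$.
\item[(C3)] If $s$ is an ancestor of $t$ and $e$ is an arc from $s'$ to $s''$ within $T_s$, then $q^t_{s,s'}\xrightarrow{w(e)}q^t_{s,s''}$. For $s=t$ and $e=\lp_t$, some such path visits an accepting state.
\end{description}
The number of states in a certificate is at most $|T|^3$, whatever the size of the NBA.

\begin{lemma}\label{lem:sound}
If a certificate exists, then Writer wins. It can do so with a number of memory states that is, for fixed $V$, linear in the total length of the words $w(e)$.
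\end{lemma}

\begin{proof}
After Pathfinder has played $v_0,\dots,v_h$, define a node $t_h$ as follows. List the SCCs visited so far. Then list, in decreasing order, those sets $\{v_j,\dots,v_h\}$ with $j\leq h$ that are cycles properly contained in the last SCC. This node can be maintained with finite memory, by recording the order of last visits.

Let $Z$ be the set of vertices visited infinitely often, and let $h_0$ be a time from which only $Z$ is visited. For large $h$, the sets $\{v_j,\dots,v_h\}$ with $j\leq h_0$ do not depend on $h$, and the smallest of them is $Z$. Hence all late $t_h$ extend one node $t$ with $Z_t=Z$. Any further set in $t_h$ is a proper subset of $Z$ that contains $v_h$, so it cannot remain forever. Thus no child of $t$ is a prefix of all late $t_h$.

Writer builds a walk on $T$ in stages. Suppose that a stage begins after move $h$, and that the previous one began after move $h'<h$. For the first stage, $h=1$ and $h'=0$. The walk is at $t_{h'}$. It climbs to the longest common prefix of $t_{h'},\dots,t_h$ and descends to $t_h$. It takes the self-loop at every looping node on the way, including the endpoints. The climb is possible because the list of SCCs only grows. The stage is nonempty, because $t_h=t_{h'}$ implies that $t_h$ is looping. Writer outputs the words of these arcs, one letter per round, and then begins the next stage. This strategy meets the memory bound.

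The walk eventually stays in the subtree of $t$. It also takes $\lp_t$ infinitely often. Otherwise the common prefixes of all late stages would lie strictly below $t$, and hence under a single child of $t$, which we excluded.

Let $s_0,\dots,s_l=t$ be the ancestors of $t$. Cut the walk at the last use of each of $\dn_{s_1},\dots,\dn_{s_l}$. For $i<l$, the $i$th piece is a closed walk at $s_i$ within $T_{s_i}$, and the final piece is an infinite walk in $T_t$. Condition (C3) gives a path of the NBA for each piece, and (C2) joins these paths. By (C1) and the last part of (C3), the result is an accepting run from $Q_{\col(Z)}$.\qed
\end{proof}

\begin{lemma}\label{lem:complete}
If Writer wins, then a certificate exists.
\end{lemma}

\begin{proof}
Take the product of a finite-state winning strategy with $V$. This is a finite graph $G$ with a projection to $V$. From any vertex of $G$, each available edge of $V$ lifts to one edge, labeled by Writer's answer. Every infinite path from the initial vertex is a play won by Writer.

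For a cycle $Z$, a \emph{$Z$-trap} is a bottom SCC of the subgraph of $G$ that lies over $Z$. Every vertex over $Z$ reaches a $Z$-trap within this subgraph. Walks in $Z$ lift to walks in a trap, so a trap contains an edge and projects onto $Z$.

Going down $T$, we choose sets $G_t$ of vertices of $G$. For looping $t$ the set is a $Z_t$-trap, and otherwise it is a single vertex over $Z_t$. The root gets the initial vertex. Let $t$ have parent $p$. If $t$ is inner, choose $G_t\subseteq G_p$. This is possible because $G_p$ has a vertex over $Z_t$ and is closed under moves over $Z_p$. If $t$ is not inner, lift an edge from $Z_p$ to $Z_t$ to an edge that starts in $G_p$, and choose $G_t$ reachable from its endpoint. Fix a vertex $g_t\in G_t$ for each $t$.

Let $\mu$ be the morphism to the finite transition monoid of the NBA. The value $\mu(w)$ records, for all $q,q'$, whether $q\xrightarrow{w}q'$ and whether some such path enters an accepting state. For looping $t$, consider the closed walks of positive length at $g_t$ in $G_t$ whose projection covers $Z_t$. The images of their labels form a finite semigroup $S_t$. Its minimal ideal contains an idempotent $e_t$, and $e_tS_te_t$ is a group with identity $e_t$~\cite{PP04}. Let $\ell_t$ label such a walk with $\mu(\ell_t)=e_t$. For other nodes, let $\ell_t$ be the empty word. We have
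\begin{equation}\label{eq:split}
q\xrightarrow{\ell_t}q'\quad\Longrightarrow\quad
q\xrightarrow{\ell_t}q''\xrightarrow{\ell_t}q''\xrightarrow{\ell_t}q'\ \text{ for some }q''.
\end{equation}
Indeed, idempotence gives a path from $q$ to $q'$ on $\ell_t^{|Q|+2}$. Some state repeats between the factors, and idempotence shortens each of the three resulting parts to $\ell_t$.

Next, for each $t$ with parent $p$, we choose the label $x_t$ of a nonempty path from $g_p$ to $g_t$. If $t$ is not inner, any such path will do. If $t$ is inner, let $a$ and $b$ label paths in $G_p$ from $g_p$ to $g_t$ and back, and put $z=\ell_p\,a\,\ell_t\,b\,\ell_p$. Then $\mu(z)$ lies in the group $e_pS_pe_p$, so $\mu(z^n)=e_p$ for some $n\geq1$. With $x_t=\ell_pa$ and $y_t=b\,\ell_pz^{n-1}$ we obtain
\begin{equation}\label{eq:absorb}
\mu(x_t\,\ell_t\,y_t)=\mu(\ell_p).
\end{equation}
The words of the certificate are
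\[
w(\lp_t)=\ell_t,\qquad w(\dn_t)=\ell_p\,x_t\,\ell_t,\qquad w(\upp_t)=\ell_t\,y_t\,\ell_p.
\]

Now fix a looping node $t$ with ancestors $s_0,\dots,s_l=t$. The word
\[
x_{s_1}\ell_{s_1}\cdots x_{s_{l-1}}\ell_{s_{l-1}}\,x_t\,\ell_t^\omega
\]
labels a path from the initial vertex of $G$ whose projection visits exactly $Z_t$ infinitely often. So the word has an accepting run from $Q_{\col(Z_t)}$. Let $q^t_{s_0,s_0}$ be the first state of this run. For $0<i<l$, let $q^t_{s_i,s_i}$ be the middle state that \eqref{eq:split} gives for the displayed factor $\ell_{s_i}$. Let $q^t_{t,t}$ be a state that recurs between the factors of $\ell_t^\omega$. By idempotence, it is reachable on one copy of $\ell_t$ from the state after $x_t$, and it has a loop on $\ell_t$ through an accepting state. This gives (C1), (C2), and (C3) for $e=\lp_s$.

For each ancestor $s$, we define the remaining states by going down $T_s$. Suppose that $q=q^t_{s,p}$ is defined and $q\xrightarrow{\ell_p}q$, and let $s'$ be an inner child of $p$. By \eqref{eq:absorb} and \eqref{eq:split}, there is a state $q'$ with
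\[
q\xrightarrow{x_{s'}\ell_{s'}}q'\xrightarrow{\ell_{s'}}q'\xrightarrow{\ell_{s'}y_{s'}}q.
\]
Setting $q^t_{s,s'}=q'$ satisfies (C3) for $\dn_{s'}$, $\lp_{s'}$ and $\upp_{s'}$.\qed
\end{proof}

\begin{theorem}\label{thm:fixed}
Fix a skeleton. Fix also the variables, the properties and the part of the game structure that belong to one of the two sides, where the properties may be any $\omega$-regular languages. Then realizability, with or without delay, is in PSPACE. If the fixed side is the input side, every realizable instance of size $n$ has a winning strategy with $2^{O(n)}$ states.
\end{theorem}

\begin{proof}
The reduction of Lemma~\ref{lem:normal} has linear size and keeps the fixed side fixed and $\omega$-regular. So we may assume a synchronous game without a game structure. Let $V$ be the product of DPAs for the fixed properties, with a fresh copy of the initial state as its root. The fixed player is Pathfinder and the other is Writer. If Writer is the environment, put one more edge before the root, so that Writer produces the first letter.

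For each color $\gamma$ of Pathfinder, the words that win for Writer against $\gamma$ are defined by an LTL formula of length $O(n)$. Take the disjoint union of the NBAs for these formulas. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, Writer wins iff a certificate exists.

Guess the constantly many states of a certificate and check (C1). For each arc, (C2) and (C3) ask for one nonempty word that labels constantly many paths with given endpoints. This is a reachability question in a product of constantly many copies of the NBA, with a flag for accepting states. It is solved on the fly in nondeterministic polynomial space. Hence the winner is found in PSPACE. Shortest such words have length $2^{O(n)}$, so Lemma~\ref{lem:sound} gives the bound on the strategy.\qed
\end{proof}

\begin{corollary}\label{cor:dbw}
Given an LTL formula $\alpha$:
\begin{enumerate}
\item For each fixed finite set $P$ of priorities, deciding whether $\alpha$ is equivalent to a DPA with priorities in $P$ is in PSPACE.
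\item Deciding whether $\alpha$ is equivalent to a deterministic B\"uchi automaton is PSPACE-complete. So is deciding whether ``all paths satisfy $\alpha$'' is expressible in the alternation-free $\mu$-calculus, or in CTL with past.
\item For each fixed $\omega$-regular language $L$, deciding whether $\alpha$ is Wadge reducible to $L$, or $L$ to $\alpha$, is in PSPACE.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let each output letter denote a priority in $P$, and let $\beta$ be the parity condition, as in~\cite{KS21}. A DPA for $\alpha$ yields a strategy that realizes $\alpha\leftrightarrow\beta$. Conversely, a finite-state winning strategy becomes such a DPA when it stores its last output. So Theorem~\ref{thm:fixed} applies. The first problem in (2) is a special case of (1). It has the same answers as the second~\cite{KV05} and the third~\cite{BDMMP26}, and it is PSPACE-hard~\cite{KV05}. For (3), apply Theorem~\ref{thm:fixed} to the skeleton $\leftrightarrow$ with delay.\qed
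\end{proof}

\section{Lower Bounds}\label{sec:lower}

Each reduction below works both with and without delay. We describe the colors of words in prose and give the LTL formulas in Appendix~\ref{app:formulas}.

\subsection{Degree at Least One}

\begin{lemma}\label{lem:expspace}
If $B$ has degree at least $1$, then realizability of $B$-specifications is EXPSPACE-hard, with or without delay.
\end{lemma}

\begin{proof}
Two incomparable rows give colors $c_0,c_1,d_0,d_1$ with $B(c_i,d_j)=1$ iff $i=j$. Given $\alpha$, we can choose each input formula from $\{\alpha,\neg\alpha,\mathit{true},\mathit{false}\}$ so that the color is $c_1$ if $\alpha$ holds and $c_0$ otherwise. The same works for the output side. So it suffices to treat $\alpha\leftrightarrow\beta$.

We reduce from the following EXPSPACE-complete problem~\cite{vEB97}. We are given tiles with horizontal and vertical constraints, a first and a last tile, and $n$ in unary. The question is whether some rectangle of width $2^n$ can be tiled.

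Each input letter is a number $i<2^{n+1}$. The formula $\alpha$ says that $i$ never decreases and that its final value is odd. Each output letter has a number $z<2^{n+1}$, a flag $\tb$, a column address and a tile. An output word is \emph{well formed} if $z$ never decreases, the positions with $\tb$ form a prefix, and $z=0$ on this prefix. We call the prefix the \emph{table}. A finite table \emph{passes at column $x$} if it lists a rectangle row by row, with correct addresses, correct first and last tiles, all horizontal constraints, and the vertical constraints of column $x$. The formula $\beta$ says that the word is well formed, that the final $z$ is odd, and that the table passes at column $\lfloor z/2\rfloor$ for this $z$.

If a tiling exists, the system writes it as its table and then copies $i$ into $z$. If the input ever decreases, the system makes its own word ill formed. This realizes $\alpha\leftrightarrow\beta$ without delay.

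Suppose that no tiling exists. The \emph{verdict} of a finite output word is true if the word is well formed so far, its last $z$ is odd, and its table passes at column $\lfloor z/2\rfloor$. Along any output word, the verdict starts false and converges to the truth value of $\beta$. The table is complete once $z\neq0$, and it fails at some column. The verdict can turn true at most once for each column. So it changes at most $2(2^n-1)$ times. The environment plays one plus the number of changes so far, which is below $2^{n+1}$. Then $\alpha$ holds iff the total number of changes is even, that is, iff $\beta$ fails. The environment thus wins even with delay.\qed
\end{proof}

\subsection{Degree at Least Two}

The \emph{dual} of $B$ is $B^*(d,c)=1-B(c,d)$, which exchanges the roles of the players. A skeleton \emph{contains the pattern} if each of its two arguments has values $\ca,\cb,\cc$ on which it has the table
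\[
\begin{array}{c|ccc}
 &\ \ca\ &\ \cb\ &\ \cc\ \\ \hline
\ca\ &1&0&0\\
\cb\ &0&1&0\\
\cc\ &0&*&1
\end{array}
\]
The first argument selects the line of the table, and $*$ may be $0$ or $1$.

\begin{lemma}\label{lem:pattern}
If $B$ has degree at least $2$, then $B$ or $B^*$ contains the pattern.
\end{lemma}

\begin{proof}
Take input colors $p,q,r$ such that $B_q\neq B_r$ and both are incomparable with $B_p$. Describe an output color $d$ by the set of those $c\in\{p,q,r\}$ with $B(c,d)=1$.

Suppose that $B_q$ and $B_r$ are comparable, say $B_q\subsetneq B_r$. The differences $B_p\setminus B_r$, $B_q\setminus B_p$ and $B_r\setminus B_q$ supply $\{p\}$, $\{q,r\}$, and one of $\{r\}$ and $\{p,r\}$. In the first case, $B$ has the pattern on $(p,q,r)$ and $(\{p\},\{q,r\},\{r\})$. In the second, $B^*$ has it on $(\{q,r\},\{p,r\},\{p\})$ and $(p,q,r)$.

Now let the three rows be pairwise incomparable. If all three singletons occur, $B$ contains the pattern. If all three pairs occur, $B^*$ does. Otherwise, by symmetry, $\{r\}$ is missing. Incomparability forces $\{p,r\}$ and $\{q,r\}$ to occur. Then $\{p,q\}$ is missing, which forces $\{p\}$ and $\{q\}$ to occur. So $B$ has the pattern on $(p,r,q)$ and $(\{p\},\{q,r\},\{q\})$.\qed
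\end{proof}

Call the owner of the first argument of the pattern \emph{Challenger}, and the other player \emph{Responder}. Their colors \emph{match} if the entry is $1$, and then Responder wins. We make them take turns in running an alternating machine. A player whose color is losing must change it, and this advances a private clock with exponentially many bits. No formula compares the two words. Instead, Challenger can start an endgame that compares them through colors alone.

\paragraph{The machine.}
Since 2EXPTIME equals alternating exponential space~\cite{CKS81}, we may start from an alternating machine and an input with the following properties. Configurations have $M=2^n$ cells, where $n$ is polynomial in the input length. Every computation halts in fewer than $2^M$ steps. Universal and existential configurations alternate, starting with a universal one. A configuration without successors is accepting iff it is universal. We encode each cell by a constant number of bits, and store its exclusive-or with the initial content of that cell. The initial configuration is thus the all-zero array.

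\paragraph{Records.}
A \emph{record} $u$ consists of such an array $u.\conf$ and two $M$-bit numbers $u.\clk$ and $u.\flt$. For an address $x<M$, the \emph{entry} $u[x]$ consists of cell $x$ of the array and the bits of weight $2^x$ of both numbers.

A \emph{local condition} on records $u,v$ is a Boolean formula of polynomial size in the bits of a constant number of addresses and in the entries of $u$ and $v$ at these addresses. A \emph{$\forall$-condition} quantifies these addresses universally. The successor relation $\vdash$ of the machine is given by a $\forall$-condition, which is correct whenever the first array is a configuration. It says that if the head is at $x$, then cells $x-1,x,x+1$ change according to some transition, and any other cell $y$ is unchanged. Equality of clocks, incrementing a clock, and testing a number for zero are also $\forall$-conditions. For incrementing, bit $0$ flips, bit $x+1$ flips iff bit $x$ goes from $1$ to $0$, and the top bit does not go from $1$ to $0$. Strict comparison of clocks has the form $\exists y\forall x$.

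For a record $u$ of Challenger and a record $v$ of Responder, define
\begin{align*}
\Ask(v,u)&:=u.\clk=v.\clk+1\ \wedge\ v.\conf\vdash u.\conf,\\
\Ans(u,v)&:=v.\clk=u.\clk\ \wedge\ u.\conf\vdash v.\conf,\\
\Safe(u,v)&:=u.\flt\neq0\ \vee\ u.\clk=0\ \vee{}\\
&\qquad\Big(v.\flt=0\wedge\big(\Ans(u,v)\vee(u.\clk>v.\clk\wedge\neg\Ask(v,u))\big)\Big).
\end{align*}
Moving the quantifiers to the front gives a local condition $\psi$ such that $\Safe(u,v)$ is equivalent to $\exists\bar y\,\forall\bar x\,\psi$.

\paragraph{Words.}
Every letter has one of four types: \emph{idle}, \emph{write}, \emph{tick} or \emph{switch}. It also has an address, data for one cell, a color in $\{\ca,\cc\}$, and a \emph{payload} of polynomially many bits. The first two switches divide a word into at most three phases.

A player's record starts at zero and changes only at the ticks of phase~1. A tick with address $x$ does three things. First, if clock bit $x$ is already $1$, it sets fault bit $x$ permanently. Second, it sets clock bit $x$ and clears all lower clock bits. Third, it replaces each cell of the array by the bitwise disjunction of the data written to that address since the previous tick, or since the start. Hence:
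\begin{itemize}
\item After each tick, the record is \emph{faulty}, meaning $\flt\neq0$, or its clock has strictly increased.
\item A player can \emph{post} any configuration, by writing it and then ticking at the lowest zero bit of its clock. This increments the clock without a fault.
\end{itemize}

A word with a tick in phase~3 has a \emph{code}, which is a bit string of the form $\tau\,\tilde\tau\,e$. Here $\tau$ encodes a triple $(\bar x,\bar y,\delta)$, the string $\tilde\tau$ is its bitwise complement, and $e$ is one bit. Codes have a fixed polynomial length $L$.
\begin{itemize}
\item For Challenger, $\bar x$ and $\bar y$ are read from the payload of the first tick of phase~3. The list $\delta$ consists of the entries of its final record at these addresses, and $e=1$.
\item For Responder, all of $\tau$ is read from the payload of the first tick of phase~3. A tuple $\bar y^*$ is read from the payload of the second switch. We set $e=1$ iff $\bar y\neq\bar y^*$ or $\psi$ holds at $(\bar x,\bar y)$, with $\delta$ as the entries of $u$ and Responder's final record as $v$.
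\end{itemize}

\paragraph{Colors.}
Before phase~3, a player's \emph{current color} is the color of its last tick, or $\cc$ if there is none. A word without a phase~3 has color $\ca$ if its current color is $\ca$ infinitely often, and $\cc$ otherwise.

In phase~3, the \emph{level} is the number of ticks made in this phase, capped at $2L$. The current color is $\cb$ at level $0$ and $\ca$ at odd levels. At level $2j>0$, it is $\cb$ if the $j$th bit of the code is $1$, and $\cc$ otherwise. The color of the word is that of its final level.

Idle letters never affect the color. The strategies below read the opponent's word letter by letter at their own pace, and play idle letters when they have nothing else to do. So they work whoever moves first, and also against an opponent who may pass.

\begin{lemma}\label{lem:endgame}
\begin{enumerate}
\item Suppose that Responder ends phase~1 with record $v$, and that $\Safe(u,v)$ holds for every record $u$ with which Challenger can end phase~1. Then Responder can win.
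\item Suppose that Challenger ends phase~1 with record $u$, and that $\Safe(u,v)$ fails for every record $v$ with which Responder can end phase~1. Then Challenger can win.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In phase~2, Responder answers each letter it reads by a tick with Challenger's current color. If Challenger never enters phase~3, the two words get the same color. If it does, Responder enters phase~3 with a witness $\bar y^*$ for $\Safe(u,v)$. It answers every further tick by a tick, and copies Challenger's $\tau$ into the first of them. The choice of $\bar y^*$ gives $e=1$. The codes and the final levels agree, so the colors are equal.

(2) Challenger enters phase~3. It advances from level $i<2L$ to level $i+1$ only when its current color matches the current color of the part of Responder's word that it has read. At level $0$ its color is $\cb$, so a match means that Responder is in phase~3, with $v$ and $\bar y^*$ fixed. For its first tick, Challenger takes $\bar y=\bar y^*$ and a tuple $\bar x$ that falsifies $\psi$.

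Whatever code Responder chooses, some position has $1$ in Challenger's code and $0$ in Responder's. If the strings $\tau$ differ, there is such a position in $\tau\tilde\tau$. If they agree, it is the last position. So at some level, Challenger's color is $\cb$ and Responder's is $\cc$.

Suppose that a match occurs at every level $i=0,\dots,2L$, and let $j_i$ be Responder's level at that moment. The color $\ca$ occurs exactly at odd levels, and it matches only itself on either side. So $j_i\equiv i\pmod 2$. Levels never decrease, and hence $0\leq j_0<j_1<\dots<j_{2L}\leq2L$. This forces $j_i=i$ for all $i$, which is impossible because $(\cb,\cc)$ does not match. Therefore Challenger stays forever at a level at which it is never matched, and it wins. This includes the case in which Responder never enters phase~3 and has color $\ca$ or $\cc$ against $\cb$.\qed
\end{proof}

\begin{lemma}\label{lem:simulate}
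Responder wins if the machine accepts, and Challenger wins if it rejects.
\end{lemma}

\begin{proof}
In each case, the opponent's record and current color refer to the part of its word read so far.

Suppose that the machine accepts. Responder maintains the following invariant: neither record is faulty, the clocks agree, the current colors agree, $v.\conf$ is an accepting universal configuration, and $\Safe(u,v)$ holds. This is true initially. If Responder reads a switch, then $u$ is final. It switches too and wins by Lemma~\ref{lem:endgame}(1).

Suppose that it reads a tick that produces $u'$. If $u'$ is not faulty and $\Ask(v,u')$ holds, then $u'.\conf$ is an accepting existential configuration. Responder posts an accepting successor, with Challenger's current color. The new records satisfy $\Ans$, so the invariant is restored. Otherwise $u'$ is faulty, or $u'.\clk>v.\clk$ and $\Ask(v,u')$ fails. So $\Safe(u',v)$ holds. Every later record $u''$ is faulty or has $u''.\clk\geq v.\clk+2$, and so $\Safe(u'',v)$ holds as well. Responder switches and wins by Lemma~\ref{lem:endgame}(1).

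The machine halts, so the invariant is restored only finitely often. If Responder never switches, both words keep equal colors, and it wins.

Now suppose that the machine rejects. Challenger first posts a rejecting successor of the initial configuration, with color $\ca$. It maintains the following invariant: neither record is faulty, $\Ask(v,u)$ holds, the current colors differ, and $u.\conf$ is a rejecting existential configuration. Under this invariant $\Safe(u,v)$ fails. If Challenger reads a switch, then $v$ is final. It switches too and wins by Lemma~\ref{lem:endgame}(2).

Suppose that it reads a tick that produces $v'$. If $v'$ is not faulty and $\Ans(u,v')$ holds, then $v'.\conf$ is a rejecting universal configuration. Challenger restores the invariant by posting a rejecting successor, with the color in $\{\ca,\cc\}$ that Responder does not have. Otherwise $v'$ is faulty, or $v'.\clk\geq u.\clk$ and $\Ans(u,v')$ fails. So $\Safe(u,v')$ fails. Every later record $v''$ is faulty or has $v''.\clk>u.\clk$, and so $\Safe(u,v'')$ fails as well. Challenger switches and wins by Lemma~\ref{lem:endgame}(2).

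Again the invariant is restored only finitely often. If Challenger never switches, the colors are $(\ca,\cc)$ or $(\cc,\ca)$, and it wins.\qed
\end{proof}

\subsubsection{Final Results.}
We can now put the upper and lower bounds together.

\begin{theorem}[Trichotomy]\label{thm:main}
Let $B$ be a non-constant skeleton. Realizability of $B$-specifications is
\begin{enumerate}
\item PSPACE-complete if $B$ has degree $0$,
\item EXPSPACE-complete if $B$ has degree $1$, and
\item 2EXPTIME-complete if $B$ has degree at least $2$.
\end{enumerate}
The same holds with delay, over separated game structures, or both.
\end{theorem}

\begin{proof}
The upper bounds follow from Lemma~\ref{lem:normal}, Theorem~\ref{thm:upper} and the 2EXPTIME bound for LTL.

A non-constant $B$ depends on some variable once the others are fixed suitably. So realizability includes LTL validity or LTL satisfiability, which gives hardness in (1). Hardness in (2) is Lemma~\ref{lem:expspace}.

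For (3), Appendix~\ref{app:formulas} constructs in polynomial time an LTL formula for each of the colors $\ca,\cb,\cc$ of each player. By Lemma~\ref{lem:pattern}, these colors stand for vectors of truth values. Let a player's $i$th formula be the disjunction of the formulas for those colors whose $i$th bit is $1$. If $B$ contains the pattern, the system plays Responder. By Lemma~\ref{lem:simulate}, the specification is then realizable iff the machine accepts. If $B^*$ contains the pattern, the system plays Challenger, and the specification is realizable iff the machine rejects. This suffices, since 2EXPTIME is closed under complement.\qed
\end{proof}

\section{Related Work}\label{sec:related}

Separated game structures and their use for adapters are due to Amram et al.~\cite{ABFTVW21}. Other fragments with cheaper synthesis, such as GR(1)~\cite{BJPPS12} and those of Alur and La Torre~\cite{AL04}, restrict the temporal operators. We leave these operators unrestricted and constrain only how inputs and outputs are combined. Games with delay were studied by Holtmann, Kaiser and Thomas~\cite{HKT12}, and for LTL by Klein and Zimmermann~\cite{KZ16}.

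Games that compare two independently written words go back to Wadge~\cite{Wad83}. Wagner~\cite{Wag79} classified the $\omega$-regular languages under Wadge reducibility by means of chains, superchains and derivatives. Section~\ref{sec:ladder} extends this method to all ladders and to synchronous play. Wilke and Yoo~\cite{WY95} compute the Wadge and Lipschitz degrees of a deterministic Muller automaton in polynomial time. With three or more colors the degrees are known to have a much richer structure~\cite{Sel21}, and Podolskii and Selivanov~\cite{PS24} decide reducibility in quadratic time for explicitly given Muller acceptors. These algorithms start from deterministic automata, which can be doubly exponentially larger than an LTL formula. We know of no earlier matching bounds for formulas. Our reductions use the familiar technique of naming tape cells by binary addresses~\cite{VS85}. The private clocks and the endgame replace the ability of one player to point into the other's word.

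The closest work to Section~\ref{sec:fixed} is that of Kupferman and Sickert~\cite{KS21}. They treat membership in a class of deterministic automata as a game, and extract finitely many words from bottom components of a refuting strategy. For deterministic B\"uchi automata, three words suffice. Their refuters are built on a determinized automaton. The traps in Lemma~\ref{lem:complete} follow their idea. What we add is equation~\eqref{eq:absorb}, which lets a constant number of NBA states certify all plays, for any fixed arena. The nodes $t_h$ in Lemma~\ref{lem:sound} are a form of the latest appearance record~\cite{GH82}.

\section{Conclusion}\label{sec:conclusion}

Separation alone does not lower the worst-case complexity of synchronous LTL synthesis, since three assume-guarantee pairs already give 2EXPTIME-hardness. It does so for the skeletons of degree at most one, and for all skeletons once one side is fixed, under the usual assumption that the classes involved differ. When the system may delay its outputs, separation always saves at least one exponential.

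Our results concern worst-case complexity, and we have not implemented the algorithms. The tree of Section~\ref{sec:fixed} grows quickly with the fixed arena, and the best dependence on the Adaptee remains to be found. Delay is also only one form of asynchrony. It would be interesting to know whether the trichotomy survives when the system can miss inputs, or when the Adaptee has an environment of its own.

\appendix

\section{Formulas for Section~\ref{sec:lower}}\label{app:formulas}

Numbers are written in binary, and each of their bits may be an LTL formula. Comparisons and increments of such numbers are Boolean combinations of polynomial size. Applied to a number or a tile, $\X$ acts on each bit. Tiles and letter types are encoded so that every assignment denotes one.

\subsection{Formulas for Lemma~\ref{lem:expspace}}

Let $i_0$ and $z_0$ be the least significant bits of $i$ and $z$. The input formula is $\alpha=\G(i\leq\X i)\wedge\F\G\,i_0$.

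Let $x$ be the $n$-bit number with bits $\F\G z_1,\dots,\F\G z_n$. On a well-formed word, its value at every position is the final value of $\lfloor z/2\rfloor$. Let $\mathit{Hor}$ and $\mathit{Ver}$ be the sets of allowed pairs of tiles. The formula $\beta$ is the conjunction of
\begin{align*}
&\G\big(z\leq\X z\wedge(\X\tb\to\tb)\wedge(\tb\to z=0)\big)\wedge\F\G z_0,\\
&\tb\wedge\adr=0\wedge\tile=\mathit{first},\\
&\G\big((\tb\wedge\X\tb)\to\X\adr=(\adr+1)\bmod2^n\big),\\
&\G\big((\tb\wedge\X\tb\wedge\adr\neq2^n-1)\to(\tile,\X\tile)\in\mathit{Hor}\big),\\
&\G\big((\tb\wedge\neg\X\tb)\to(\adr=2^n-1\wedge\tile=\mathit{last})\big),
\end{align*}
and, for each $(s,s')\notin\mathit{Ver}$,
\[
\G\Big((\tb\wedge\adr=x\wedge\tile=s)\to\neg\X\big(\adr\neq x\U(\tb\wedge\adr=x\wedge\tile=s')\big)\Big).
\]

\subsection{Formulas for Theorem~\ref{thm:main}(3)}

We use the abbreviations
\begin{align*}
\mathsf{J}\chi&=\neg\sw\U(\sw\wedge\chi), &
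\mathsf{P}\chi&=\mathsf{J}\X\mathsf{J}\chi,\\
\mathsf{N}\chi&=\X(\neg\tk\U(\tk\wedge\chi)), &
\mathsf{E}\chi&=\neg\sw\U(\neg\sw\wedge\chi).
\end{align*}
They say that $\chi$ holds at the first switch, at the second switch, at the next tick, and somewhere in phase~1, respectively. Each contains $\chi$ once.

The formula $\mathsf{P}\mathsf{N}^j\mathit{true}$ says that phase~3 exists and has at least $j$ ticks. Boolean combinations of these formulas give the final level. A payload bit $b$ is read at the second switch by $\mathsf{P}b$, and at the first tick of phase~3 by $\mathsf{P}\mathsf{N}b$. These two formulas have the same value at all positions of phase~1. So an address $x$ taken from either payload can be compared with the address field $\adr$ throughout that phase.

Consider a word that has a code, and let $\mathit{above}$ stand for $\tk\wedge\adr>x$. The $j$th data bit, the clock bit and the fault bit of the final record at address $x$ are, in this order,
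\begin{align*}
&\mathsf{E}\Big(\mathit{write}\wedge\adr=x\wedge\mathit{data}_j\wedge{}\\
&\qquad\big((\neg\tk\wedge\neg\sw)\U(\tk\wedge\X(\neg\tk\U\sw))\big)\Big),\\
&\mathsf{E}\big(\tk\wedge\adr=x\wedge\X(\neg\mathit{above}\U\sw)\big),\\
&\mathsf{E}\Big(\tk\wedge\adr=x\wedge\X\big((\neg\mathit{above}\wedge\neg\sw)\U(\tk\wedge\adr=x)\big)\Big).
\end{align*}
The first formula finds a write whose next tick is the last one of phase~1. The second finds a tick at $x$ that no higher tick of phase~1 follows. The third finds two ticks at $x$ in phase~1 with no higher tick between them.

Every bit of a code is a Boolean formula of polynomial size in payload bits and entries of the final record. Substitution therefore turns it into an LTL formula of polynomial size.

A word has color $\ca$ iff its final level is odd or it satisfies
\[
\neg\mathsf{P}\mathit{true}\wedge\big(\G\F(\tk\wedge\mathit{color}=\ca)\vee\F(\tk\wedge\mathit{color}=\ca\wedge\X\G\neg\tk)\big).
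\]
It has color $\cb$ iff it has a phase~3 whose final level is $0$, or is $2j$ for some $j\geq1$ such that the $j$th bit of the code is $1$. It has color $\cc$ otherwise. These three formulas use only the variables of the player in question, and they are constructed in polynomial time.

\end{document}
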